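\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\gs}{\gamma^\star}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lmm}{Lemma}[section]
\newtheorem{thrm}{Theorem}[section]
\newtheorem{crllr}{Corollary}[section]
\newtheorem{rmrk}{Remark}[section]

\title{Adaptive rational Krylov methods: the optimal rate of convergence and a polynomial bound for real shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive rational Krylov method of Druskin, Lieberman and Zaslavsky places each new shift where the current residual is largest. It has long been observed to converge at least as fast as with shifts optimised in advance. We prove that it attains the optimal exponential rate, for every bounded operator with positive definite real part. If the shifts range over a real interval, the residual after $n$ steps is at most $C\kappa^6n^{1+\gs}$ times the best residual achievable with \emph{any} space of the \emph{same} dimension $n$. Here $C$ is absolute, $\kappa$ is a condition number and $\gs<1$ (numerically, $\gs\approx0.6304$). For greedy algorithms on general compact sets, the corresponding factor is $2^n$. If the shifts range over a continuum in the right half-plane, we obtain the factor $\exp(O(\sqrt n\ln n))$. The proof shows that the shifts are Leja points subject to a drift, which is convex in the hyperbolic coordinate on the real line. The centred random strategy developed by Andrievskii and Nazarov and by Pouchol for Lebesgue constants then removes the drift through Jensen's inequality.
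\end{abstract}

\section{Introduction}

Let $A$ be a matrix, or a bounded operator on a complex Hilbert space, and let $\varphi$ be a vector. Model reduction and the evaluation of matrix functions both require solving $(A+s)w=\varphi$ for all shifts $s$ in a set $\Sigma$. A rational Krylov method solves the systems with shifts $s_0,\dots,s_{n-1}$ exactly, and projects all the others on the span of these solutions. The \emph{adaptive} method of~\cite{DLZ,DS,GK} chooses the next shift by maximising the residual, which amounts to
\begin{equation}\label{rule}
s_n\in\argmax_{s\in\Sigma}\ \prod_{k=0}^{n-1}\frac{|s-s_k|}{|s+\lambda_{k,n}|},
\end{equation}
where the $\lambda_{k,n}$ are the current Ritz values of $A$.

The rule~\eqref{rule} is cheap and produces nested spaces. In experiments, it matches shifts that were optimised for the spectral interval, and outperforms them when the spectrum is unevenly distributed. It resembles the definition of Leja points, except that the whole denominator changes at each step. Our aim is to prove that it does converge at the optimal rate.

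\paragraph{Definitions.}
Throughout, we assume that for some $0<m<M$,
\begin{equation}\label{hypA}
\Big\|A-\frac{M+m}2\Big\|\le\frac{M-m}2,\qquad\text{and we set}\quad\kappa:=\frac Mm .
\end{equation}
For self-adjoint $A$, this says that the spectrum lies in $[m,M]$. Normality is not required: if $\re A\ge m_0>0$, then~\eqref{hypA} holds with $m=m_0/2$ and $M=2\|A\|^2/m_0$.

The set $\Sigma$ is a closed subset of $\Pi:=\{\re s\ge0\}\cup\{\infty\}$. For $s=\infty$, the operator $A+s$ is to be read as the identity. Given shifts $s_0,s_1,\dots$, let
\[
V_n:=\spn\{(A+s_k)^{-1}\varphi\,|\,k<n\},\qquad \rho_n(s):=\|\varphi-(A+s)w_n(s)\|,\qquad R_n:=\max_\Sigma\rho_n,
\]
where $w_n(s)\in V_n$ is the Galerkin solution, defined by $\varphi-(A+s)w_n(s)\perp V_n$. We allow $p\ge0$ distinct initial shifts $s_0,\dots,s_{p-1}\in\Pi$ to be prescribed, and the maximisation to be inexact. Namely, for $\tau\in(0,1]$ we call the shifts \emph{$\tau$-adaptive} if
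\begin{equation}\label{adaptive}
\forall n\ge p,\qquad s_n\in\Sigma\quad\text{and}\quad\rho_n(s_n)\ge\tau R_n .
\end{equation}
We write $\eta:=\ln(\tau^{-1})$. Our benchmark is
\[
\e_n:=\inf_{\dim V\le n}\ \max_{s\in\Sigma}\ \min_{v\in V}\|\varphi-(A+s)v\|.
\]
No method based on an $n$-dimensional space has a residual below $\e_n$, even if the space is chosen with full knowledge of $A$ and $\varphi$.

\paragraph{State of the art.}
Shifts chosen in advance are well understood, see~\cite{DKZ,Guettel,MR}. If $E$ is the closure of the numerical range of $A$, the relevant quantity is the Zolotarev number
\[
Z_n(E,-\Sigma):=\inf_{r}\ \frac{\max_E|r|}{\min_{-\Sigma}|r|},
\]
where $r$ runs over rational functions of degree at most $n$. By a theorem of Gonchar~\cite{Gonchar}, $Z_n^{1/n}$ has a limit, determined by the capacity of the condenser $(E,-\Sigma)$. Shifts attaining this rate are called asymptotically optimal.

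The rule~\eqref{rule} was introduced in~\cite{DLZ}, and extended in~\cite{DS} to nonsymmetric problems and Lyapunov equations. G\"uttel and Knizhnerman~\cite{GK} adapted it to Cauchy--Stieltjes functions, with $\Sigma=[0,\infty]$ and $s_0=\infty$. They suggested, on numerical evidence, that it performs at least as well as optimised shifts. We know of no proof that it is asymptotically optimal, even for self-adjoint $A$. The lack of guarantees for nested poles motivated the a posteriori certificate of~\cite{DHS}.

The closest rigorous results concern greedy reduced bases, of which~\eqref{rule} is a weak form (see~\cite{DH} for the link between the two subjects). They compare the greedy errors $\sigma_n$ on a compact subset of the unit ball with its Kolmogorov widths $d_n$. At equal dimension, $\sigma_n\le 2^{n+1}d_n/\sqrt3$, and the factor $2^n$ cannot be improved in general~\cite{Binev}. One also has $\sigma_{2n}\le\sqrt{2d_n}$~\cite{DPW}, but any estimate which multiplies the dimension degrades an exponential rate. The volume arguments of Li and Siegel~\cite{LS} and, recently, of Gilles~\cite{Gilles} go through the geometric mean of $\sigma_0,\dots,\sigma_{n-1}$. If $d_n\asymp q^n$, this mean is at least of order $q^{n/2}$, so that half of the exponent is lost. Reaching the optimal rate therefore calls for an argument specific to resolvents.

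\subsection{Main results}

\paragraph{Real shifts.}
Our bound involves the constant $\gs$ that Pouchol~\cite{Pouchol} introduced for Lebesgue constants of Leja sequences. For $b>0$ and $0<c<a$, put $\alpha:=\frac b{a+b}$ and $\alpha':=\frac b{b+c}$. Then $\gs$ is the least constant for which
\begin{equation}\label{gamma}
N(a,b;c):=\alpha\ln\frac{a-c}a+(\alpha'-\alpha)\ln\frac{b+c}b+(1-\alpha')\ln\frac{b+c}c\ \le\ \gs\ln\frac{a+b}{b+c}
\end{equation}
always holds.\footnote{The quotient $N/\ln\frac{a+b}{b+c}$ is the function $R(1-\alpha,1-\alpha')$ of~\cite{Pouchol}.} The value $\gs\approx0.6304$ is computed numerically in~\cite{Pouchol}. We only use that $\frac12\le\gs<1$, which is proved in the Appendix.

\begin{thrm}\label{thm_real}
Let $\Sigma\subset[0,\infty]$ be a nondegenerate closed interval, and let the shifts be $\tau$-adaptive, with $s_0,\dots,s_{p-1}\in[0,\infty]$. Then for all $n\ge\max(p,1)$,
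\[
R_n\le C_\tau\,\kappa^{6+14\eta}\,n^{1+\gs+18\eta}\,\e_{n-p},
\]
where $C_\tau$ depends only on $\tau$. In particular, for $\tau=1$ and $p=0$,
\[
\e_n\le R_n\le C\kappa^6n^{1+\gs}\e_n .
\]
\end{thrm}

Since $\e_n$ depends on the actual pair $(A,\varphi)$, the method benefits from spectral gaps, isolated eigenvalues or a favourable right-hand side as much as any method can, up to a polynomial factor. In terms of the number of steps, the overhead is additive and logarithmic.

\begin{crllr}\label{cor_delay}
In the setting of Theorem~\ref{thm_real}, for $n\ge1$ we have $R_{n'}\le\e_n$ whenever
\[
n'\ge n+p+C_\tau\ln(2\kappa)\ln\big(2\kappa(n+p)\big).
\]
\end{crllr}

\begin{rmrk}\label{rmk_kappa}
Some power of $\kappa$ is needed in Theorem~\ref{thm_real}. Take $A=\mathrm{diag}(m,M)$, $\varphi=(\sqrt M,\sqrt m)/\sqrt{M+m}$, $\Sigma=[0,\infty]$ and $p=0$. As $\rho_0$ is constant, $s_0=\infty$ is allowed. Then $\rho_1(0)=(\kappa-1)/(2\sqrt\kappa)$, while $\e_1\le1$.
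\end{rmrk}

\paragraph{Complex shifts and the optimal rate.}
By a continuum we mean a compact connected subset of the Riemann sphere with more than one point, such as a polygon or the extended imaginary axis.

\begin{thrm}\label{thm_complex}
Let $\Sigma\subset\Pi$ be a continuum, and let the shifts be $\tau$-adaptive. There is a constant $C$, depending only on $m,M,\Sigma,\tau,p$, such that for all $n\ge\max(p,1)$,
\[
R_n\le e^{C\sqrt n\ln(2n)}\,\e_{n-p}.
\]
\end{thrm}

\begin{crllr}\label{cor_rate}
For every continuum $\Sigma\subset\Pi$, $\tau$-adaptive shifts are asymptotically optimal:
\[
\limsup_{n\to+\infty}R_n^{1/n}=\limsup_{n\to+\infty}\e_n^{1/n}\le\lim_{n\to+\infty}Z_n(E,-\Sigma)^{1/n}.
\]
If $A$ is self-adjoint, $\Sigma=[m,M]$, $\tau=1$ and $p=0$, then $R_n\le C\kappa^6n^{1+\gs}e^{-\pi^2n/\ln(4\kappa)}\|\varphi\|$.
\end{crllr}

These bounds carry over to the functions $f(z)=\int_\Sigma(z+s)^{-1}d\mu(s)$ of~\cite{GK}, where $\mu\ge0$ and $\Sigma$ is real. Indeed, the rational Arnoldi approximation of $f(A)\varphi$ is $\int w_n(s)\,d\mu(s)$, and its error is at most $f(m)R_n$ because $\|(A+s)^{-1}\|\le(m+s)^{-1}$.

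\paragraph{Reduced bases with one parameter.}
The proof of Theorem~\ref{thm_real} also replaces the factor $2^n$ of~\cite{Binev} by a polynomial for coercive problems that depend affinely on one parameter.

\begin{thrm}\label{thm_rb}
Let $\|T\|\le1$, let $X\subset(-1,1)$ be a nondegenerate compact interval, and let $\ell$ be the length of $\operatorname{artanh}X$. Let $d_n$ be the Kolmogorov widths of $\{(I-xT)^{-1}\varphi\,|\,x\in X\}$. The errors of the weak greedy algorithm with parameter $\tau$ on this set satisfy, for $n\ge1$,
\[
\sigma_n\le C_\tau\,e^{(10+27\eta)\ell}\,n^{1+\gs+18\eta}\,d_n .
\]
\end{thrm}

\paragraph{Strategy of proof.}
The method comes from polynomial interpolation. Andrievskii and Nazarov~\cite{AN} bound a fundamental polynomial at Leja points by applying the greedy inequality along a path through the later points, and by averaging over paths. Pouchol~\cite{Pouchol} recasts the average as a centred random walk on two atoms, and estimates its cost with the potential $\gs\ln(a+b)$. A local separation estimate then allows summing over the points. We take the path, the two-atom laws and the update threshold from~\cite{AN}, and the probabilistic form, the potential and the local summation from~\cite{Pouchol}.

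The new difficulty is the moving denominator in~\eqref{rule}. We deal with it as follows.
\begin{itemize}
\item[(i)] We do not follow individual Ritz values. Up to an error whose Lipschitz constant does not grow with $n$, the logarithm of the denominator increases at each step by the potential of a \emph{positive} measure (Lemma~\ref{structure}). We call this increment the drift.
\item[(ii)] In the hyperbolic coordinate the drift is convex, so that it costs a centred walk nothing. The Lipschitz error is paid only when the walk moves, and the expected length of the walk is bounded. This yields Lemma~\ref{key}.
\item[(iii)] The shifts are separated at the local scale of Chebyshev points (Lemma~\ref{separation}).
\end{itemize}
For complex shifts, we keep (i) and replace the walk with an energy estimate.

\section{Reduction to Leja points with a drift}\label{sec_red}

Put
\[
T:=\frac{M+m-2A}{M-m},\qquad x:=\frac{M-m}{M+m+2s},\qquad B(x):=I-xT,\qquad u(x):=B(x)^{-1}\varphi .
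\]
Then $\|T\|\le1$, and $A+s$ is a nonzero multiple of $B(x)$. Replacing $A+s$ by $B(x)$ changes neither the spaces nor the residuals, so we now view $\rho_t$ as a function of $x$, defined for $|x|<1$. The map $s\mapsto x$ sends $\Pi$ into $\{|x|\le\theta\}$ and $[0,\infty]$ onto $[0,\theta]$, where $\theta:=\frac{\kappa-1}{\kappa+1}$. Let $X$ and $x_t$ be the images of $\Sigma$ and $s_t$, and set
\[
D_t(x):=\dist(u(x),V_t),\qquad d_n:=\inf_{\dim V\le n}\ \max_{x\in X}\dist(u(x),V).
\]
The weak greedy algorithm of Theorem~\ref{thm_rb} is the rule~\eqref{adaptive} with $D_t$ in place of $\rho_t$ and $p=0$, and $\sigma_n=\max_XD_n$. We treat both rules together, and call $\rho_t$ or $D_t$ the \emph{indicator}.

Fix $n\ge\max(p,1)$. We may assume that the $n$th indicator does not vanish identically on $X$. We may also assume that $x_n$ maximises it exactly, since $V_n$ does not depend on $x_n$. Both indicators vanish at $x$ if and only if $u(x)\in V_t$. Hence $u(x_t)\notin V_t$ for $p\le t\le n$, and $x_0,\dots,x_n$ are distinct.

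For distinct $z_0,\dots,z_t$ in the unit disc, the coefficient matrix of the polynomials $z\mapsto\prod_{j\ne k}(1-z_jz)$ has determinant $\pm\prod_{i<j}(z_i-z_j)$. Writing $\vol$ for the square root of the Gram determinant and $Q:=\prod_jB(z_j)$, we deduce
\begin{equation}\label{vandermonde}
\vol\big(u(z_0),\dots,u(z_t)\big)=\prod_{i<j}|z_i-z_j|\ \vol\big(Q^{-1}T^i\varphi,\ 0\le i\le t\big).
\end{equation}
For the same reason $V_t=Q_t^{-1}\mathcal K_t$, where $Q_t:=\prod_{j<t}B(x_j)$ and $\mathcal K_t:=\spn\{T^i\varphi\,|\,i<t\}$. As $V_{n+1}\ne V_n$, we have $\dim\mathcal K_t=\dim V_t=t$ for all $t\le n+1$.

Let $e_t$ be a unit vector of $V_{t+1}\ominus V_t$. By the dilation theorem of Sz.-Nagy~\cite{SF}, there is a probability measure $\nu_t$ on the unit circle with $\langle T^ie_t,e_t\rangle=\int\zeta^id\nu_t(\zeta)$ for all $i\ge0$. The drift is
\[
h_t(x):=\re\langle\log(I-xT)e_t,e_t\rangle=\int\ln|1-x\zeta|\,d\nu_t(\zeta),\qquad H_t:=\sum_{j<t}h_j .
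\]
Finally, for $0\le k\le n$, let
\[
\delta_k:=\dist\big(u(x_k),\ \spn\{u(x_j)\,|\,j\le n,\ j\ne k\}\big).
\]

\begin{lmm}\label{structure}
For $t\le n$, the logarithm of either indicator is of the form
\begin{equation}\label{indicator}
\sum_{j<t}\ln|x-x_j|-H_t(x)+F_t(x).
\end{equation}
Moreover, for all $k\le n$,
\begin{equation}\label{deltak}
\ln\delta_k=\sum_{j\le n,\ j\ne k}\ln|x_k-x_j|-H_n(x_k)+F(x_k).
\end{equation}
The functions $F_t$ and $F$ are smooth on the unit disc, with gradients of norm at most $2/(1-|x|^2)$.
\end{lmm}

\begin{proof}
The operator $S(x):=(T-\bar x)B(x)^{-1}$ is a contraction, because
\[
\|B(x)v\|^2-\|(T-\bar x)v\|^2=(1-|x|^2)(\|v\|^2-\|Tv\|^2)\ge0 .
\]
A direct computation gives
\begin{equation}\label{KS}
K(x):=TB(x)^{-1}=\frac{\bar x+S(x)}{1-|x|^2},\qquad B(x)^{-1}=\frac{I+xS(x)}{1-|x|^2}.
\end{equation}
Let $\tr_U$ denote the trace of the compression to a finite-dimensional space $U$, and $\partial_\xi$ the derivative in a direction $\xi\in\C$, $|\xi|=1$. Then $\partial_\xi H_t=-\re(\xi\tr_{V_t}K)$. If $(v_i)$ is a basis of $U$, differentiating the Gram determinant gives
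\begin{equation}\label{dvol}
\partial_\xi\ln\vol\big(B(x)^{\pm1}v_i\big)_i=\mp\re\big(\xi\tr_{B(x)^{\pm1}U}K(x)\big).
\end{equation}
We shall use the space $W_t:=Q_t^{-1}\mathcal K_{t+1}$, which has dimension $t+1$ and contains $\varphi$, $V_t$ and $TV_t$.

\textit{The residual.} Let $P$ be the orthogonal projection on $V_t$, let $T_t:=PT|_{V_t}$ and $B_t(x):=I-xT_t$. The residual vector $\varphi-B(x)B_t(x)^{-1}P\varphi$ belongs to the line $W_t\ominus V_t$. Its product with $\det B_t(x)$ is a polynomial in $x$ of degree at most $t$, vanishing at $x_0,\dots,x_{t-1}$. This recovers the formula of~\cite{DLZ},
\[
\rho_t(x)=c_t\,\frac{\prod_{j<t}|x-x_j|}{|\det B_t(x)|},\qquad c_t>0 .
\]
Thus~\eqref{indicator} holds with $F_t=\ln c_t+H_t-\ln|\det B_t|$, and
\[
\partial_\xi F_t=-\re(\xi\tr\Gamma),\qquad\Gamma:=PK|_{V_t}-T_tB_t^{-1}.
\]
Applying~\eqref{KS} to the contractions $T$ and $T_t$, we find $\|\Gamma\|\le2/(1-|x|^2)$. On $V_t$, we also have
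\[
x\Gamma=PB^{-1}-B_t^{-1}=PB^{-1}(B_t-B)B_t^{-1}=xPB^{-1}(I-P)TB_t^{-1}.
\]
Since $(I-P)TV_t\subset W_t\ominus V_t$, the operator $\Gamma$ has rank at most one (and is zero at $x=0$). Hence $|\tr\Gamma|\le\|\Gamma\|$, as required.

\textit{The distance.} Writing $D_t(x)$ as a quotient of two volumes and using~\eqref{vandermonde}, we obtain~\eqref{indicator} with
\[
F_t(x)=\mathrm{const}+H_t(x)+\ln\vol\big(B(x)^{-1}Q_t^{-1}T^i\varphi,\ 0\le i\le t\big).
\]
The space $B(x)^{-1}W_t$ contains $V_t$ as a hyperplane. If $e$ is a unit normal to this hyperplane, \eqref{dvol} gives $\partial_\xi F_t=\re(\xi\langle Ke,e\rangle)$, and~\eqref{KS} gives the bound.

\textit{The numbers $\delta_k$.} In the same way,~\eqref{vandermonde} yields~\eqref{deltak} with
\[
F(x)=\mathrm{const}+H_n(x)-\ln\vol\big(B(x)Q_{n+1}^{-1}T^i\varphi,\ 0\le i<n\big).
\]
Both $B(x)Q_{n+1}^{-1}\mathcal K_n$ and $V_n$ are hyperplanes of $V_{n+1}$, with unit normals $e$ and $e_n$. Therefore $\partial_\xi F=\re\big(\xi(\langle Ke_n,e_n\rangle-\langle Ke,e\rangle)\big)$. The scalar term of $K$ in~\eqref{KS} cancels, and the bound follows.
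\end{proof}

The role of the Lebesgue constant is played by
\[
\Lambda_n:=\sum_{k=p}^n\frac{\delta_n}{\delta_k}.
\]

\begin{lmm}\label{width}
We have $D_n(x_n)\le\Lambda_nd_{n-p}$. If the indicator is the residual, then $R_n\le\kappa\Lambda_n\e_{n-p}$.
\end{lmm}

\begin{proof}
Let $U:=\spn\{u(x_k)\,|\,p\le k\le n\}$, and let $(v_k)$ be the basis of $U$ biorthogonal to the $u(x_k)$, so that $\|v_k\|\le1/\delta_k$. If $\dim V\le n-p$, there is a unit vector $v\in U$ orthogonal to $V$. From $v=\sum_k\langle v,u(x_k)\rangle v_k$ we get $1\le\sum_k\dist(u(x_k),V)/\delta_k$. As $\delta_n=D_n(x_n)$, this proves the first claim.

Let $r$ be the residual vector at $x_n$ for the space $V_n$. Then $r\perp V_n$ and $B(x_n)^{-1}r\in u(x_n)+V_n$. By~\eqref{KS},
\[
\frac{\|r\|^2}{1+\theta}\le\re\langle B(x_n)^{-1}r,r\rangle\le D_n(x_n)\|r\|,
\]
so that $R_n\le(1+\theta)D_n(x_n)$. On the other hand, $\|\varphi-B(x)v\|\ge(1-\theta)\|u(x)-v\|$ for $x\in X$ and all $v$, so that $\e_{n-p}\ge(1-\theta)d_{n-p}$. It remains to note that $\frac{1+\theta}{1-\theta}=\kappa$.
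\end{proof}

\section{A hyperbolic version of the Key Lemma of~\cite{AN,Pouchol}}

\subsection{Convexity of the drift}

In this section and the next, $X$ is a real interval and all the $x_j$ are real. Write $x=\tanh y$, $x_j=\tanh y_j$ and $X=\tanh J$, and let $\ell$ be the length of $J$. Define
\[
\psi_j(y):=h_j(\tanh y)+\ln\cosh y=\int\ln|\cosh y-\zeta\sinh y|\,d\nu_j(\zeta).
\]
For $|\zeta|=1$, we have $4|\cosh y-\zeta\sinh y|^2=|1-\zeta|^2e^{2y}+|1+\zeta|^2e^{-2y}$. Hence \emph{each $\psi_j$ is convex and $1$-Lipschitz on $\R$}. Let
\[
f_t(y):=\sum_{j<t}\big(\ln|\sinh(y-y_j)|-\psi_j(y)\big),\qquad
L_k:=\sum_{j\le n,\ j\ne k}\ln|\sinh(y_k-y_j)|-\sum_{j<n}\psi_j(y_k).
\]
The functions $F_t$ and $F$ of Lemma~\ref{structure} are $2$-Lipschitz in $y$. Since $x-x_j=\frac{\sinh(y-y_j)}{\cosh y\cosh y_j}$, the expression~\eqref{indicator} equals $f_t+F_t$ up to a constant. The selection rule thus implies
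\begin{equation}\label{greedy}
\forall t\in\{p,\dots,n\},\ \forall y\in J,\qquad f_t(y)\le f_t(y_t)+2|y-y_t|+\eta .
\end{equation}
Similarly,~\eqref{deltak} reads $\ln\delta_k=L_k+F(x_k)+\ln\cosh y_k+\mathrm{const}$, whence
\begin{equation}\label{deltaL}
\ln\frac{\delta_n}{\delta_k}\le L_n-L_k+3\ell,\qquad p\le k\le n .
\end{equation}

\begin{lmm}\label{key}
For $p\le k<n$, let $\Delta_k:=\min_{k<j\le n}|y_j-y_k|$. Then
\[
L_n-L_k\le23+2\eta+(6+18\eta)\,\ell+(\gs+9\eta)\ln\frac\ell{\Delta_k}.
\]
\end{lmm}

The proof occupies the rest of this section. It uses only~\eqref{greedy} and the fact that the $\psi_j$ are convex and $1$-Lipschitz. We may therefore translate, reflect and subtract constants, and assume that $y_k=0$, $y_n>0$ and $\psi_j(0)=0$ for all $j$.

\subsection{The cost of a random path}

For $k<t\le n$, put
\[
\Phi_t(y):=f_k(y)-f_k(0)+\sum_{k<j<t}\Big(\ln\Big|\frac{\sinh(y-y_j)}{\sinh y_j}\Big|-\psi_{j-1}(y)\Big).
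\]
Then $L_n-L_k=\Phi_n(y_n)-\psi_{n-1}(y_n)\le\Phi_n(y_n)+\ell$, and $\Phi_{k+1}(y)\le2|y|+\eta$ on $J$ by~\eqref{greedy}. For $k<t<n$ and $y\in\{y_{t+1},\dots,y_n\}$, we have
\begin{align}
\Phi_{t+1}(y)&=\Phi_t(y)+\ln\Big|\frac{\sinh(y-y_t)}{\sinh y_t}\Big|-\psi_{t-1}(y),\label{stay}\\
\Phi_{t+1}(y)&\le\Phi_t(y_t)+\ln\Big|\frac{\sinh(y-y_t)}{\sinh y}\Big|-\psi_{t-1}(y_t)+2|y-y_t|+\eta.\label{jump}
\end{align}
The first line is the definition. The second follows from the first and~\eqref{greedy}, because $f_t$ differs from $\Phi_t+\ln|\sinh|-\psi_{t-1}$ by a constant.

A \emph{path} is a random sequence run backwards in time, with $Y_n=y_n$, $Y_t\in\{Y_{t+1},y_t\}$ for $k<t<n$, and $Y_k=0$. For $k<t<n$, let $Y_t'$ be the element of $\{Y_{t+1},y_t\}$ other than $Y_t$, and define the cost
\[
\mathcal C_t:=\E\Big[\ln\Big|\frac{\sinh(Y_{t+1}-y_t)}{\sinh Y_t'}\Big|\Big]-\E[\psi_{t-1}(Y_t)].
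\]
We apply~\eqref{stay} when the path stays and~\eqref{jump} when it jumps. Summing and taking expectations,
\begin{equation}\label{total}
L_n-L_k\le\ell+\sum_{k<t<n}\mathcal C_t+2\sum_{k\le t<n}\E|Y_t-Y_{t+1}|+\eta\,\E\big[\#\{t\,|\,Y_t\ne Y_{t+1}\}\big].
\end{equation}
The drift term of $\mathcal C_t$ is always at most $\E|Y_t|$. By Jensen's inequality, \emph{it is nonpositive whenever $\E[Y_t]=0$}.

\subsection{Choice of a path}

For $a>0$, let $\omega(a):=e^{2a}-1$ and $\chi(a):=1-e^{-2a}$, so that $\sinh a=\frac12e^a\chi(a)$. We write $c\prec a$ if $\omega(c)<\frac45\omega(a)$. The concavity of $\chi$ and a direct computation give, for $b>0$ and $0<c<a$,
\begin{equation}\label{elem}
\frac{\sinh(b+c)}{\sinh c}=e^b\frac{\chi(b+c)}{\chi(c)}\le e^b\,\frac{b+c}c,\qquad
\frac{\sinh(a-c)}{\sinh c}=e^{-a}\Big(\frac{\omega(a)}{\omega(c)}-1\Big).
\end{equation}
We also have $\sinh(a-c)\le e^{-c}\sinh a$.

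\medskip\noindent
\textit{One-sided phase.} As long as the points $y_t$ are positive, the path is deterministic. Let $Y_{t+1}=b$ and $y_t=c$. The path jumps to $c$ if $c\prec b$, and then $\mathcal C_t\le\ln\frac{\sinh(b-c)}{\sinh b}+c\le0$. Otherwise it stays, and $\mathcal C_t\le\ln\frac{\sinh|b-c|}{\sinh c}+b$. This is nonpositive if $c>b$, and at most $\ln\frac14$ if $c<b$, by~\eqref{elem}.

If no negative point occurs, all the costs are nonpositive and the path has length $y_n\le\ell$.

\medskip\noindent
\textit{Transition.} Let $y_t=-a$ be the first negative point met, and let $Y_{t+1}=b$. The path jumps with probability $\alpha=\frac b{a+b}$. Then $Y_t$ follows the centred law $\mu_{a,b}$, which has mass $\alpha$ at $-a$ and mass $1-\alpha$ at $b$. By~\eqref{elem} and $a+b\le\ell$,
\begin{equation}\label{transition}
\mathcal C_t\le\alpha\Big(a+\ln\frac1\alpha\Big)+(1-\alpha)\Big(b+\ln\frac1{1-\alpha}\Big)\le\frac{2ab}{a+b}+\ln2\le\frac\ell2+\ln2 .
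\end{equation}
The expected length of the path so far is $(y_n-b)+\alpha(a+b)=y_n\le\ell$.

\medskip\noindent
\textit{Two-sided phase.} Suppose that $Y_{t+1}\sim\mu_{a,b}$. We describe the step for $y_t=-c<0$; for $y_t>0$, the roles of $a$ and $b$ are exchanged. In every case $Y_t$ is centred, so we drop the drift term.

(i) If $c>a$, the path stays. As $\ln\sinh$ is concave, $\mathcal C_t\le\E[\ln\sinh(c+Y_{t+1})]-\ln\sinh c\le0$.

(ii) If $c<a$ but $c\not\prec a$, the path stays as well. Here $v:=\frac{\omega(a)}{\omega(c)}-1\le\frac14$, and $\frac ac\le1+v$ since $\omega$ is convex. By~\eqref{elem} and $(1-\alpha)b=\alpha a$,
\[
\mathcal C_t\le\alpha(\ln v-a)+(1-\alpha)\Big(b+\frac bc\Big)=\alpha\Big(\ln v+\frac ac\Big)\le\alpha\Big(\frac54-\ln4\Big)\le0 .
\]

(iii) If $c\prec a$, we \emph{update} the law to $\mu_{c,b}$, whose mass at $-c$ is $\alpha'=\frac b{b+c}>\alpha$. All the mass at $-a$ jumps to $-c$, and so does a mass $\alpha'-\alpha$ taken from $b$. Hence
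\[
\mathcal C_t\le\alpha\ln\frac{\sinh(a-c)}{\sinh a}+(\alpha'-\alpha)\ln\frac{\sinh(b+c)}{\sinh b}+(1-\alpha')\ln\frac{\sinh(b+c)}{\sinh c}.
\]
We substitute $\sinh z=\frac12e^z\chi(z)$. The exponentials contribute
\[
-\alpha c+(\alpha'-\alpha)c+(1-\alpha')b=\frac{2bc\,(a-c)}{(a+b)(b+c)}\le\frac{a-c}2 ,
\]
and what remains is
\[
G:=\alpha\ln\frac{\chi(a-c)}{\chi(a)}+(\alpha'-\alpha)\ln\frac{\chi(b+c)}{\chi(b)}+(1-\alpha')\ln\frac{\chi(b+c)}{\chi(c)}.
\]
We bound $G$ in two ways. First, $\chi(a-c)\le2(a-c)$ and $\chi(a)\ge\frac{2a}{1+2a}$. Together with~\eqref{elem} and~\eqref{gamma}, this gives
\[
G\le N(a,b;c)+\ln(1+2a)\le\gs\ln\frac{a+b}{b+c}+\omega(a).
\]
Second, we estimate the three terms of $G$ separately. The first is negative. The next is at most
\[
(\alpha'-\alpha)\ln\frac1{\alpha'}=\frac{a-c}{a+b}\,\alpha'\ln\frac1{\alpha'}\le\frac1e\ln\frac{a+b}{b+c}.
\]
The last is at most $(1-\alpha')\ln\frac1{1-\alpha'}\le1$, and also at most $\ln\frac1{\chi(c)}\le\frac1{\omega(c)}$. Since $\gs\ge\frac1e$, the two bounds combine into
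\begin{equation}\label{update}
\mathcal C_t\le\gs\ln\frac{a+b}{b+c}+\frac{a-c}2+\min\Big(\omega(a),1,\frac1{\omega(c)}\Big).
\end{equation}
Finally, as $\alpha\le\frac12\sqrt{b/a}$ and $a-c\le2\sqrt a(\sqrt a-\sqrt c)$, the expected length of this step is
\begin{equation}\label{length}
\alpha(a-c)+(\alpha'-\alpha)(b+c)=2\alpha(a-c)\le2\sqrt{ab}-2\sqrt{cb}.
\end{equation}

\medskip\noindent
\textit{Summation.} Throughout the construction, $a,b\ge\Delta_k$ and $a+b\le\ell$. The first two terms of~\eqref{update} telescope, and add up to at most $\gs\ln(\ell/\Delta_k)+\ell/2$.

For the third term, consider the updates of one given side. At each of them, $\omega$ is multiplied by less than $\frac45$. Those with $\omega(a)\le1$ contribute at most $\sum_{i\ge0}(\frac45)^i=5$, and so do those with $\omega(c)\ge1$. At most one update is of neither kind. The two sides thus contribute at most $22$. With~\eqref{transition}, we obtain
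\[
\sum_{k<t<n}\mathcal C_t\le23+\ell+\gs\ln\frac\ell{\Delta_k}.
\]

The bounds~\eqref{length} telescope too. The last step, from the final law $\mu_{a,b}$ to $Y_k=0$, has expected length $\frac{2ab}{a+b}\le2\sqrt{ab}$. The expected length after the transition is therefore at most the initial value of $2\sqrt{ab}$, hence at most $\ell$. The whole path has expected length at most $2\ell$.

Lastly, counting the jumps of the one-sided phase as updates of $b$, each side is updated at most
\[
\frac{\ln(\omega(\ell)/\omega(\Delta_k))}{\ln(5/4)}\le\frac92\Big(2\ell+\ln\frac\ell{\Delta_k}\Big)
\]
times. Adding the transition and the last step, the path has at most $2+18\ell+9\ln(\ell/\Delta_k)$ jumps. Inserting these three estimates into~\eqref{total} proves Lemma~\ref{key}. \qed

\section{Local separation}

Split $J$ into $q:=\lceil\ell\rceil$ closed intervals of length $\ell/q\le1$. For $p\le k<n$, choose one of them, $J_k$, containing $y_k$. Let $\xi_k$ be the image of $y_k$ under the increasing affine map from $J_k$ onto $[-1,1]$. The local scale is
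\[
r_n(\xi):=\frac{\sqrt{1-\xi^2}}n+\frac1{n^2}.
\]
In this section, $c$ and $C$ denote positive absolute constants.

\begin{lmm}\label{separation}
For $p\le k<n$, we have $\Delta_k\ge c\,\tau\,\frac\ell q\,r_n(\xi_k)$.
\end{lmm}

\begin{proof}
Fix $k<j\le n$. On $\R$ we have $e^{f_j}=|\mathcal G|$, where
\[
\mathcal G(y):=\prod_{i<j}\sinh(y-y_i)\exp\Big(-\int\log(\cosh y-\zeta\sinh y)\,d\nu_i(\zeta)\Big)
\]
is holomorphic for $|\im y|<\frac\pi4$. On the strip $|\im y|\le\frac12$, the logarithmic derivative of $\frac{\sinh y}y$ is bounded. So is that of $\cosh y-\zeta\sinh y$, uniformly in $|\zeta|=1$. Indeed, for $\zeta\ne\pm1$ it equals $\frac{w-1}{w+1}$ with $w=\frac{1-\zeta}{1+\zeta}e^{2y}$, and $|\arg w|\le\frac\pi2+1<\pi$. Thus $\mathcal G(y)=e^{\phi(y)}\prod_{i<j}(y-y_i)$, with $|\phi'|\le Cn$ on this strip.

Let $g$ be the Green function of $J_k$ with pole at infinity. The filled ellipse $\{g\le\ln2\}$ has semi-axes at most $\frac58$ and $\frac38$, so it lies in the strip. The Bernstein--Walsh inequality for the polynomial factor gives $|\mathcal G|\le e^{Cn}\|\mathcal G\|_{J_k}$ on it. By the maximum principle on $\{0<g<\ln2\}$, we deduce $|\mathcal G|\le e^{Cng/\ln 2}\|\mathcal G\|_{J_k}$ there. In particular,
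\[
|\mathcal G|\le C\|\mathcal G\|_{J_k}\quad\text{on }\{g\le\tfrac1{2n}\}.
\]
For the interval $[-1,1]$, the distance from $\xi$ to the level line of height $t$ is at least $\frac12\max(t\sqrt{1-|\xi|},t^2)$, see~\cite[Lemma~4.2]{Pouchol}. Hence $\{g\le\frac1{2n}\}$ contains the disc with centre $y_k$ and radius $r:=c\frac\ell qr_n(\xi_k)\le1$.

If $|y_j-y_k|\ge r$, we are done. Otherwise $y_j$ is within distance $2$ of every point of $J_k$, and~\eqref{greedy} gives $\|\mathcal G\|_{J_k}\le e^4\tau^{-1}|\mathcal G(y_j)|$. Since $\mathcal G(y_k)=0$, the Schwarz lemma gives $|\mathcal G(y_j)|\le C\|\mathcal G\|_{J_k}|y_j-y_k|/r$. Therefore $|y_j-y_k|\ge c\tau r$.
\end{proof}

\begin{lmm}\label{packing}
We have $\sum_{p\le k<n}r_n(\xi_k)^{-\gs}\le C\tau^{-1}q\,n^{1+\gs}$.
\end{lmm}

\begin{proof}
Fix one of the $q$ intervals, and consider the indices $k$ assigned to it. Cut $[-1,1]$ into the cells $[\cos\frac{(i+1)\pi}n,\cos\frac{i\pi}n]$, $0\le i<n$. The length of the $i$th cell and the values of $r_n$ on it are all comparable to $\min(i+1,n-i)/n^2$. By Lemma~\ref{separation}, each cell contains at most $C/\tau$ of the $\xi_k$. As $\gs<1$, these indices contribute at most
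\[
\frac C\tau\sum_{i=1}^n\Big(\frac{n^2}i\Big)^{\gs}\le\frac C\tau\,n^{1+\gs}.\qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorems~\ref{thm_real} and~\ref{thm_rb}.}
By~\eqref{deltaL}, Lemmas~\ref{key} and~\ref{separation}, and $r_n\ge n^{-2}$, we have for $p\le k<n$
\[
\frac{\delta_n}{\delta_k}\le C_\tau\,e^{(9+18\eta)\ell}\,q^{\gs+9\eta}\,n^{18\eta}\,r_n(\xi_k)^{-\gs}.
\]
We sum with Lemma~\ref{packing}, and use $q\le e^\ell$ and $q^2\le2e^\ell$. This gives
\[
\Lambda_n\le C_\tau\,e^{(10+27\eta)\ell}\,n^{1+\gs+18\eta}.
\]
Theorem~\ref{thm_rb} follows from the first part of Lemma~\ref{width}. In Theorem~\ref{thm_real}, $X\subset[0,\theta]$, so that $\ell\le\operatorname{artanh}\theta=\frac12\ln\kappa$, and the second part applies. \qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor_delay}.}
We use one step of the ADI iteration, in the spirit of~\cite{BT}. For $a\in(-1,1)$ and $k_a(x):=\frac{x-a}{1-ax}$, one checks that
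\[
I-k_a(x)S(a)=\frac{1-a^2}{1-ax}\,B(x)B(a)^{-1}.
\]
Hence for $v\in V$, we can write $k_a(x)S(a)(\varphi-B(x)v)=\varphi-B(x)v'$ with $v'\in S(a)V+\C u(a)$. As $\|S(a)\|\le1$, one extra dimension multiplies the least residual at $x$ by at most $|k_a(x)|$, and $|k_{\tanh z}(\tanh y)|=\tanh|y-z|$. Letting $z$ run over the midpoints of the $q$ intervals, we get $\e_{n+q}\le\tanh(\frac12)\e_n\le\frac12\e_n$.

Now let $j:=\lfloor(n'-n-p)/q\rfloor$, so that $n'\le(n+p)q(j+2)$. By Theorem~\ref{thm_real},
\[
R_{n'}\le C_\tau\big(\kappa(n+p)q(j+2)\big)^{C_\tau}\,2^{-j}\e_n .
\]
Since $q\le2\ln(2\kappa)$, the factor in front of $\e_n$ is at most $1$ once $j\ge C'_\tau\ln(2\kappa(n+p))$. \qed

\section{Complex shifts}

We return to the setting of Section~\ref{sec_red}, with $X\subset\{|x|\le\theta\}$ a continuum. Constants may now depend on $\theta$, $X$, $\tau$ and $p$. Energy estimates are a classical tool for Leja points, see for instance~\cite{Gotz}. Here the equilibrium measure is replaced by a target which grows along with the drift. We refer to~\cite{ST} for the potential theory.

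\medskip
\noindent\textit{Proof of Theorem~\ref{thm_complex}.}
In this proof, $f_t(x):=\sum_{j<t}\ln|x-x_j|-H_t(x)$. By Lemma~\ref{structure}, $\max_Xf_t\le f_t(x_t)+C$ for $p\le t\le n$.

\textit{Balayage.} Let $g(\cdot,\cdot)$ be the Green function of the unbounded component of the complement of $X$, extended by zero. Let $\beta_j$ be the average with respect to $d\nu_j(\zeta)$ of the harmonic measure of this component seen from $\bar\zeta$. It is a probability measure on $X$. The balayage formula~\cite[Section~II.4]{ST} gives, for $|x|<1$,
\[
P_j(x):=\int\ln|x-z|\,d\beta_j(z)=h_j(x)+g_j(x)-c_j,
\]
where $g_j(x):=\int g(x,\bar\zeta)\,d\nu_j(\zeta)$ and $c_j:=\int g(\bar\zeta,\infty)\,d\nu_j(\zeta)$. Harnack's inequality in the second variable, and the classical H\"older bound for the Green function of a continuum, give
\[
0\le g_j(x)\le Cg(x,\infty)\le C\dist(x,X)^{1/2},\qquad|x|\le\tfrac{1+\theta}2 .
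\]
In particular $P_j$ is continuous on $\C$, and $|P_j|\le C$ on this disc. Moreover, $\sum_{j\le n}g_j\le C$ on the set $X_n:=\{x\,|\,\dist(x,X)\le\frac{1-\theta}{2n^2}\}$.

The function $\sum_{j<t}(\ln|x-x_j|-P_j(x))$ is upper semicontinuous, and subharmonic off $X$, including at infinity. It therefore attains its maximum on $X$. In the unit disc, it equals $f_t-\sum_{j<t}g_j$ up to a constant. Consequently,
\begin{equation}\label{nearX}
\forall t\in\{p,\dots,n\},\ \forall x\in X_n,\qquad f_t(x)\le f_t(x_t)+C .
\end{equation}

\textit{Separation.} The function $e^{f_t}$ is the modulus of a holomorphic function vanishing at $x_0,\dots,x_{t-1}$. By~\eqref{nearX} and the Schwarz lemma on the disc of radius $\frac{1-\theta}{2n^2}$ about $x_t$, there is $r=cn^{-2}\le\frac{1-\theta}{4n^2}$ such that
\begin{equation}\label{sepC}
|x_t-x_j|\ge2r,\qquad j<t,\quad p\le t\le n .
\end{equation}

\textit{Energy.} The form $\langle\mu,\mu'\rangle:=-\iint\ln|x-z|\,d\mu(x)\,d\mu'(z)$ is an inner product on compactly supported signed measures of mass zero and finite energy. Let $\lambda_j$ be the uniform probability measure on the circle $|x-x_j|=r$, and let $\mu_t:=\sum_{j<t}(\lambda_j-\beta_j)$. Since $\lambda_j$ has energy $\ln\frac1r$ and $|P_j|\le C$,
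\[
\|\lambda_j-\beta_j\|^2\le C\ln(2n),\qquad\|\lambda_j-\lambda_n\|^2\le C\ln(2n).
\]
Let $\tilde f_t(x):=\sum_{j<t}\ln\max(|x-x_j|,r)-H_t(x)$, which is the mean of $f_t$ on the circle of radius $r$ about $x$. In the unit disc,
\begin{equation}\label{potential}
\int\ln|x-z|\,d\mu_t(z)=\tilde f_t(x)-\sum_{j<t}g_j(x)+\mathrm{const}.
\end{equation}
For $p\le t\le n$, we have $\tilde f_t\le f_t(x_t)+C$ on $X$ by~\eqref{nearX}, and $\int\tilde f_t\,d\lambda_t\ge f_t(x_t)$ by subharmonicity. Hence
\[
\langle\mu_t,\lambda_t-\beta_t\rangle\le\int\tilde f_t\,d\beta_t-\int\tilde f_t\,d\lambda_t+C\le C ,
\]
and so $\|\mu_{t+1}\|^2\le\|\mu_t\|^2+C\ln(2n)$. As $\|\mu_p\|^2\le Cp^2\ln(2n)$, we conclude that $\|\mu_{n+1}\|^2\le Cn\ln(2n)$.

\textit{Conclusion.} For $p\le k\le n$, \eqref{sepC} and~\eqref{deltak} give
\[
\int\tilde f_{n+1}\,d\lambda_k=\ln r+\sum_{j\le n,\ j\ne k}\ln|x_k-x_j|-H_{n+1}(x_k)=\ln r+\ln\delta_k-F(x_k)-h_n(x_k).
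\]
The oscillation of $F+h_n$ on $X$ is at most $C$. By~\eqref{potential} and the Cauchy--Schwarz inequality,
\[
\ln\frac{\delta_n}{\delta_k}\le|\langle\mu_{n+1},\lambda_k-\lambda_n\rangle|+C\le C\sqrt n\ln(2n).
\]
Summing the quotients $\delta_n/\delta_k$ and applying Lemma~\ref{width} finishes the proof. \qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor_rate}.}
The equality follows from $\e_n\le R_n$ and Theorem~\ref{thm_complex}. For the inequality, we recall a standard construction. Let $r=P/Q$ be a rational function in lowest terms, of degree at most $n$, with no pole on $E$ and no zero on $-\Sigma$. Let $V:=Q(A)^{-1}\spn\{A^i\varphi\,|\,i<n\}$. For finite $s\in\Sigma$, the polynomial $Q-P/r(-s)$ vanishes at $-s$, so that
\[
\varphi-\frac{r(A)\varphi}{r(-s)}\in(A+s)V .
\]
Crouzeix and Palencia~\cite{CP} proved that $\|r(A)\|\le(1+\sqrt2)\max_E|r|$. Treating $s=\infty$ by continuity, we obtain $\e_n\le(1+\sqrt2)Z_n(E,-\Sigma)\|\varphi\|$. The last claim now follows from Theorem~\ref{thm_real} and the bound $Z_n([m,M],[-M,-m])\le4e^{-\pi^2n/\ln(4\kappa)}$ of~\cite{BT}. \qed

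\paragraph{Limitations and perspectives.}
We have not tried to optimise the power of $\kappa$ in Theorem~\ref{thm_real}. For $\tau=1$, the best exponent lies between $\frac12$ (Remark~\ref{rmk_kappa}) and $6$. For very ill-conditioned problems and modest accuracy, the bounds of~\cite{LS,Gilles} can thus be smaller than ours, although their rate is worse. We do not know whether the factor in Theorem~\ref{thm_rb} can be made independent of $\ell$.

Our search set $\Sigma$ is fixed. For nonsymmetric matrices, the implementation of~\cite{DS} rebuilds it from the Ritz values at every step, and that variant is not covered. Neither are block methods, for which the residual is no longer a scalar function times a fixed vector. Finally, the walk on two atoms relies on the order of the real line, and we leave open whether the factor in Theorem~\ref{thm_complex} is polynomial when $\Sigma$ is the imaginary axis.

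\appendix

\section{Proof that $\frac12\le\gs<1$}

For $a=3$ and $b=c=1$, we have $N=\frac14\ln\frac23+\frac34\ln2\ge\frac12\ln2$ and $\frac{a+b}{b+c}=2$. Hence $\gs\ge\frac12$.

For the upper bound, set $d:=\frac{a-c}{a+b}$, $x:=\alpha'$ and $y:=1-x$, all in $(0,1)$. Then $\alpha=(1-d)x$ and $\ln\frac{a+b}{b+c}=\ln\frac1{1-d}\ge d$, while
\[
N=-(1-d)\,x\ln\Big(x+\frac yd\Big)+d\,x\ln\frac1x+y\ln\frac1y .
\]
It suffices to show that $N\le0.992\,d$. By concavity, $\ln(x+\frac yd)\ge y\ln\frac1d$. The inequality $\ln\frac1y\le\frac{1-y}{\sqrt y}$ gives
\[
y\ln\frac1y=xy\ln\frac1y+y^2\ln\frac1y\le xy\Big(\ln\frac1y+\sqrt y\Big).
\]
Therefore
\[
N\le xy\ln\frac{d^{1-d}e^{\sqrt y}}y+d\,x\ln\frac1x .
\]
We now use $t\ln\frac Kt\le\frac Ke$, valid for all $K,t>0$. It bounds the first term by $x\,d^{1-d}e^{\sqrt y-1}$. It also gives $d^{-d}\le e^{1/e}$ and $x\ln\frac1x\le e^{-1/2}-\frac x2$. With $z:=\sqrt y$ and $e^z\le1+(e-1)z$, we arrive at
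\[
\frac Nd\le e^{-1/2}+(1-z^2)\Big(e^{1/e-1}e^z-\frac12\Big)\le0.607+(1-z^2)(0.032+0.914\,z).
\]
Since $z(1-z^2)\le\frac2{3\sqrt3}<0.385$, the right-hand side is less than $0.992$. \qed

\end{document}
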